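\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\title{A classification result for rational distance sets in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A rational distance set is a set of points whose mutual distances are all rational. We prove that, up to M\"obius transformations, exactly three irreducible algebraic curves in $\R^3$ contain an infinite rational distance set: the circle, a trefoil knot of degree six and a curve of degree ten. The proof applies Abel's theorem to the divisors which the spheres of radius zero cut out on the normalization of the curve.
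\end{abstract}

\section{Introduction}

A subset of Euclidean space is a \emph{rational distance set} if any two of its points are at rational distance. Ulam asked in 1945 whether such a set can be dense in the plane~\cite{U60}, and Erd\H{o}s expected every infinite one to have a very special shape~\cite{E85}. Solymosi and de Zeeuw~\cite{SZ10} confirmed this expectation for plane algebraic curves: the only irreducible ones containing an infinite rational distance set are lines and circles. Qiu~\cite{Q26} recently showed that this answer fails in space, which raises the problem of finding the correct list. We solve this problem in $\R^3$, and we describe, up to finitely many points, where a rational distance set can lie if it meets an algebraic curve in an infinite set. The step which makes the list finite comes from the work of Glutsyuk and Ramassamy on Miquel dynamics~\cite{GR18}: tangency conditions are read as linear equivalences on the normalization of the curve.

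\subsection{Curves in M\"obius space}

Let $V$ be the space $\R^5$ with the bilinear form
\[
\scal{x}{y}=x_1y_1+x_2y_2+x_3y_3+x_4y_4-x_5y_5,
\]
and let $Q\subset\cp^4$ be the complex quadric $\scal{x}{x}=0$. The map $x\mapsto[x:1]$ identifies the unit sphere $\Sph^3\subset\R^4$ with the set of real points of $Q$. Stereographic projection identifies it further with $\R^3\cup\{\infty\}$. The \emph{M\"obius transformations} are the maps induced by the orthogonal group of $V$.

By a \emph{curve} we mean an irreducible complex algebraic curve $C\subset Q$ with infinitely many real points. Its degree is taken in $\cp^4$. The curves of degree two are called \emph{circles}; they include the straight lines of $\R^3$. Two other curves will play a role. With $x=\cos\theta$ and $y=\sin\theta$, set
\begin{align}
T(\theta)&=\frac1{\sqrt5}\,(2\cos2\theta,\ 2\sin2\theta,\ \cos3\theta,\ \sin3\theta), \label{eq:trefoil}\\
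D(\theta)&=\frac{\bigl(x(x^4-y^2),\ y(y^4-x^2),\ \sqrt6\,xy,\ \sqrt2\,xy(x^2-y^2)\bigr)}{1+x^2y^2}. \label{eq:decic}
\end{align}
Both maps take their values in $\Sph^3$, as we check in Section~\ref{sec:examples}. We denote the Zariski closures of their images by $\calT$ and $\calD$, and call them the \emph{trefoil} and the \emph{decic}. The trefoil is a harmonic curve of the kind used by Qiu~\cite{Q26}, and we claim no novelty for it. We have not found the decic in the literature.

\subsection{Even curves and rational distances}

Let $\gamma:X\to Q$ be the normalization of a curve $C$. In formulas, $\gamma$ stands for a local holomorphic lift to $\cc^5\setminus\{0\}$. The expression
\[
B(s,t)=\scal{\gamma(s)}{\gamma(t)}
\]
defines a divisor on $X\times X$, which records the pairs of complex points of $C$ at distance zero. We say that $C$ is \emph{even} if every component of this divisor has even multiplicity. This property is M\"obius invariant.

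In~\cite{GR18}, circles are viewed as conics through the nodes of a bicircular quartic. They cut out linearly equivalent divisors on its normalization, so that by Abel's theorem a circle tangent at $A$ and passing through $E$ and $E'$ yields a relation $2A+E+E'=0$. On an even curve, the spheres of radius zero centered on the curve are tangent to it wherever they meet it. The corresponding relation says that twice a certain divisor class is constant. Dividing this relation by two leads to the following classification.

\begin{theorem}
\label{thm:even}
A curve is even if and only if it is the image of a circle, of $\calT$ or of $\calD$ under a M\"obius transformation. These curves have respective degrees $2$, $6$ and $10$.
\end{theorem}

Each of the three classes does carry rational distances. This is classical for circles, and for the other two we have the following statement.

\begin{proposition}
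\label{prop:examples}
Project the image of $T$ (resp. $D$) stereographically from the point $T(0)$ (resp. $D(0)$). Up to a homothety, the resulting subset of $\R^3$ contains a dense subset which is a rational distance set.
\end{proposition}

Our main result is the converse, together with a description of the remaining points of the set. A pair of circles is called \emph{axial} if some M\"obius transformation sends it to a straight line and a circle having that line as its axis.

\begin{theorem}
\label{thm:main}
Let $S\subset\R^3$ be a rational distance set, and let $C$ be a curve containing infinitely many points of $S$. Then one of the following holds:
\begin{enumerate}
\item $C$ is M\"obius equivalent to $\calT$ or to $\calD$, and $S\setminus C$ is finite;
\item $C$ is a circle, and there is an axial pair $(C,C')$ such that $S\setminus(C\cup C')$ is finite.
\end{enumerate}
\end{theorem}

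The second circle cannot be omitted. Indeed, an infinite rational distance set on the unit circle of the plane $z=0$ can be enlarged by all the points $(0,0,z)$ such that $z$ and $\sqrt{1+z^2}$ are rational. Note that we classify M\"obius classes, and do not assert that every curve in one of the three classes contains an infinite rational distance set.

Theorem~\ref{thm:main} is unconditional. For sets which are not assumed to meet a curve, even the planar problem is open; see~\cite{GIP24} for the related theory of integer distances. In the plane, Shaffaf~\cite{S18} and Tao~\cite{T14} deduced from the Bombieri--Lang conjecture that a rational distance set lies on finitely many curves, and Ascher, Braune and Turchet~\cite{ABT20} obtained a uniform version. The conjecture states that, on a smooth projective variety of general type and positive dimension over a number field $k$, the $k$-points are not Zariski dense. In space it yields a description of all infinite rational distance sets.

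\begin{corollary}
\label{cor:lang}
Assume the Bombieri--Lang conjecture, and let $S\subset\R^3$ be an infinite rational distance set. Then some M\"obius transformation sends all but finitely many points of $S$ into $\calT$, into $\calD$, or into the union of a straight line and a circle having that line as its axis.
\end{corollary}

\subsection*{Outline of the paper}
In Section~\ref{sec:divisors} we use Faltings' theorem to show that a curve containing an infinite rational distance set is even. Section~\ref{sec:examples} contains the computation of the chords of $\calT$ and $\calD$ and the proof of Proposition~\ref{prop:examples}. Section~\ref{sec:even} is the core of the paper and establishes Theorem~\ref{thm:even}. We return to rational distance sets in Section~\ref{sec:sets}, where Theorem~\ref{thm:main} and Corollary~\ref{cor:lang} are proved.

\section{The divisors $Z(p)$}
\label{sec:divisors}

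This section translates the rationality of distances into a parity condition on divisors. The idea of applying Faltings' theorem to a cover obtained by adjoining distances is taken from~\cite{SZ10}.

\subsection{Spheres of radius zero}

The point $a\in\R^3$ is represented in $Q$ by the vector $\hat a=(2a,|a|^2-1,|a|^2+1)$, and $\infty$ by $n=(0,0,0,1,1)$. We have $\scal{\hat a}{\hat b}=-2|a-b|^2$ and $\scal{n}{\hat b}=-2$. Hence the rational function
\[
f_a(x)=\frac{\scal{\hat a}{x}}{\scal{n}{x}}
\]
on $Q$ is the squared distance to $a$. Two distinct real points of $Q$ are never orthogonal. In particular $Q$ contains no real line.

Let $C$ be a curve. Its real points span a subspace $W\subset V$, whose complexification $W_\cc$ is the span of $C$. Since $W$ contains two independent null vectors, it is non-degenerate and Lorentzian. Its dimension is $3$, $4$ or $5$, and equals $3$ exactly when $C$ is a circle.

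If $p\in Q$ is real or lies on $C$, then $\scal{p}{\gamma}$ does not vanish identically on $X$. We denote its divisor by $Z(p)$. All these divisors are hyperplane sections, so they are linearly equivalent and have degree $\deg C$. It also follows that the divisor of $B$ contains no fiber of either projection $X\times X\to X$.

\subsection{The parity condition}

Let $S$ be an infinite rational distance set. After an isometry we may assume that $S\subset k^3$ for some real number field $k$. This remark goes back to Kemnitz~\cite{K88}: if $0\in S$, then all scalar products of points of $S$ are rational, and it suffices to apply the Gram--Schmidt process to a maximal independent subset of $S$. Any irreducible variety in which a subset of $S$ is Zariski dense is then defined over $k$.

Faltings' theorem~\cite{F83} states that a smooth projective geometrically irreducible curve of genus at least two over a number field has finitely many points over that field.

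\begin{lemma}
\label{lem:faltings}
Suppose that the curve $C$ contains infinitely many points of $S$. There is a finite set $F\subset X$ such that, for every $a\in S$, the divisor $Z(a)$ has even multiplicity at each point outside $F$.
\end{lemma}

\begin{proof}
The divisor of $f_a$ on $X$ is $Z(a)-Z(n)$. If the lemma fails, we can find $a_1,\ldots,a_N\in S$ and five points of $X$ such that, at each of these points, some $f_{a_i}$ has odd order. Remove the zeros and poles of the $f_{a_i}$ from $X$ and consider the cover defined by $y_i^2=f_{a_i}$ for $1\le i\le N$. All but finitely many points of $S\cap C$ lift to $k$-points of this cover. Hence one of its complex irreducible components has infinitely many $k$-points, and is defined over $k$.

The smooth projective model of this component is a Galois cover of $X$, of some degree $\delta$, ramified above the five chosen points. By the Riemann--Hurwitz formula its genus $g$ satisfies $2g-2\ge\delta(-2+5/2)>0$. This contradicts Faltings' theorem.
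\end{proof}

\begin{proposition}
\label{prop:even}
A curve containing an infinite rational distance set is even.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a component of odd multiplicity of the divisor of $B$. For all but finitely many $s$, the fiber $\{s\}\times X$ meets the support of this divisor transversally. Then $Z(\gamma(s))$ has odd multiplicity at every $t$ such that $(s,t)\in\Gamma$. If moreover $\gamma(s)\in S$, Lemma~\ref{lem:faltings} gives $t\in F$. Thus $\Gamma$ has infinitely many points in $X\times F$, so it is a fiber, which is impossible.
\end{proof}

\section{The chords of the trefoil and of the decic}
\label{sec:examples}

We lift $T$ and $D$ to the $V$-valued trigonometric polynomials
\[
\gamma_T=\sqrt5\,(T,1),\qquad \gamma_D=w\,(D,1),\qquad\text{where } w(\theta)=1+\cos^2\theta\sin^2\theta .
\]
They have degrees $3$ and $5$. In both cases the five coordinates are linearly independent. Given two angles $\theta$ and $\phi$, we write $u=(\theta-\phi)/2$ and
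\[
p_1=\cos\theta\cos\phi,\qquad p_2=\sin\theta\sin\phi,\qquad p_3=-1.
\]
We also set
\begin{equation}
\label{eq:psi}
\Psi=\sum_j p_j^2-\sum_{j<l}p_jp_l=\frac{(2+\cos(\theta-\phi))^2+3\cos^2(\theta+\phi)}{4}.
\end{equation}

\begin{lemma}
\label{lem:chords}
We have
\begin{align}
\scal{\gamma_T(\theta)}{\gamma_T(\phi)}&=-2\sin^2u\,\bigl(3+2\cos(\theta-\phi)\bigr)^2, \label{eq:BT}\\
\scal{\gamma_D(\theta)}{\gamma_D(\phi)}&=-2\sin^2u\;\Psi^2. \label{eq:BD}
\end{align}
In particular, taking $\theta=\phi$, the maps $T$ and $D$ have their values in $\Sph^3$.
\end{lemma}

\begin{proof}
The left-hand side of~\eqref{eq:BT} equals
\[
-2(4\sin^22u+\sin^23u)=-2\sin^2u\,\bigl(16\cos^2u+(4\cos^2u-1)^2\bigr),
\]
and the last factor is $(4\cos^2u+1)^2=(3+2\cos2u)^2$.

For~\eqref{eq:BD}, note that $-2\sin^2u=p_1+p_2+p_3$ and that $(p_1+p_2+p_3)\Psi=\sum p_j^3-3p_1p_2p_3$. Put $P_j=p_j^2$ and $\Pi=P_1+P_2+P_3$. Multiplying once more by $\Psi$, we obtain
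\begin{equation}
\label{eq:expansion}
(p_1+p_2+p_3)\Psi^2=p_1G_1+p_2G_2+p_3G_3-4p_1p_2p_3\Pi,
\end{equation}
where $G_1=P_1\Pi-P_2^2-P_3^2+3P_2P_3$, and $G_2,G_3$ are obtained by permuting the indices.

Now $P_j=a_jb_j$, where $a=(\cos^2\theta,\sin^2\theta,-1)$ and $b=(\cos^2\phi,\sin^2\phi,-1)$ both have coordinate sum zero. Substituting $P_1=(a_2+a_3)(b_2+b_3)$ gives
\[
G_1=(a_2^2+3a_2a_3+a_3^2)(b_2^2+3b_2b_3+b_3^2),
\]
and similarly for $G_2$ and $G_3$. With $x=\cos\theta$ and $y=\sin\theta$, the factors of $G_1,G_2,G_3$ depending on $\theta$ are $x^4-y^2$, $y^4-x^2$ and $w(\theta)$. Hence the first three terms of~\eqref{eq:expansion} are the contributions of the first, second and fifth coordinates of $\gamma_D$ to the scalar product. The last term equals $p_1p_2(6+2\cos2\theta\cos2\phi)$, which is the contribution of the third and fourth coordinates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
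For $x,y\in\Sph^3$ one has $\scal{(x,1)}{(y,1)}=-|x-y|^2/2$. By Lemma~\ref{lem:chords}, on either curve the distance between the points of parameters $\theta$ and $\phi$ is
\[
\frac{2R(\theta,\phi)}{\sqrt{m(\theta)m(\phi)}}.
\]
Here $m=\sqrt5$ and $R=|\sin u|\,(3+2\cos(\theta-\phi))$ for $T$, while $m=w$ and $R=|\sin u|\,\Psi$ for $D$. In both cases $R$ is positive unless $\theta\equiv\phi$ modulo $2\pi$.

Stereographic projection from $x_0$ multiplies $|x-y|$ by $2/(|x-x_0|\,|y-x_0|)$. After projection from the point of parameter $0$, the distance is therefore
\[
m(0)\,\frac{R(\theta,\phi)}{R(\theta,0)R(\phi,0)}.
\]
The fraction is rational whenever the sines and cosines of $\theta/2$ and $\phi/2$ are rational. Such angles are dense, and a homothety removes the factor $m(0)$.
\end{proof}

\section{Linear equivalence on even curves}
\label{sec:even}

In Subsection~\ref{subsec:general} we show that an even curve other than a circle is rational of degree $6$ or $10$. Subsection~\ref{subsec:factor} reduces the problem to a factorization of $B$, and Subsections~\ref{subsec:six} and~\ref{subsec:ten} identify the curve in each degree.

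\subsection{General even curves}
\label{subsec:general}

Let $C$ be an even curve and write the divisor of $B$ as $2E$. For $s\in X$, let $E_s$ be the restriction of $E$ to $\{s\}\times X$, so that $Z(\gamma(s))=2E_s$. The next lemma is where we use the method of~\cite{GR18}. It relies on Abel's theorem~\cite[chapter 2, section 2]{GH78}: two divisors of equal degree on $X$ are linearly equivalent exactly when they have the same Abel--Jacobi image in the Jacobian of $X$.

\begin{lemma}
\label{lem:abel}
The divisors $E_s$, for $s\in X$, are linearly equivalent.
\end{lemma}

\begin{proof}
The Abel--Jacobi image $j(s)$ of $E_s$ depends continuously on $s$. The divisors $2E_s$ are linearly equivalent, so $2j(s)$ is constant. The Jacobian has finitely many points of order two and $X$ is connected, hence $j$ is constant.
\end{proof}

Locally $B$ is the square of a holomorphic function, so its first derivatives vanish wherever it does:
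\begin{equation}
\label{eq:tangency}
B(s,t)=0\quad\Longrightarrow\quad\scal{\gamma'(s)}{\gamma(t)}=\scal{\gamma(s)}{\gamma'(t)}=0.
\end{equation}
Call $s\in X$ \emph{regular} if $\scal{\gamma'(s)}{\gamma'(s)}\neq0$ and no other point of $X$ has the same image as $s$. This scalar product is positive at the real points where $\gamma$ is an immersion, so all but finitely many points are regular.

In what follows, ``for general $s$'' means for all but finitely many $s$. Since $E$ contains no fiber, a property which holds for general $s$ also holds, for general $s$, at every point of $E_s$.

For regular $s$, the space
\[
N_s=\{x\in W_\cc:\ \scal{x}{\gamma(s)}=\scal{x}{\gamma'(s)}=0\}\,/\,\cc\gamma(s)
\]
is non-degenerate of dimension $\dim W-3$. When $W=V$, its two isotropic directions define two lines $\ell^+(s)$ and $\ell^-(s)$, contained in $Q$ and meeting at $\gamma(s)$. We call them the \emph{normal lines} at $s$. For a line $\ell\subset Q$, we denote by $A(\ell)$ the finite set $\gamma^{-1}(\ell)$. By~\eqref{eq:tangency}, a normal line at $s$ is also a normal line at every regular point of $A(\ell)$.

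\begin{lemma}
\label{lem:normal}
Suppose that $C$ is not a circle. Then $W=V$, and there is an integer $r\ge2$ with $\deg C=4r-2$ such that the following holds for general $s$. The divisor $E_s$ is reduced, and it is the union of $A(\ell^+(s))$ and $A(\ell^-(s))$. These two sets have $r$ elements each and meet only at $s$.
\end{lemma}

\begin{proof}
Take $s$ such that all points of $E_s$, including $s$ itself, are regular. We first show that $\scal{\gamma'(s)}{\gamma'(t)}\neq0$ for every $t\in E_s$. This is clear if $t=s$. Otherwise $\gamma(s)$ and $\gamma(t)$ span a totally isotropic plane $P\subset\cc^5$. By~\eqref{eq:tangency}, the non-isotropic vectors $\gamma'(s)$ and $\gamma'(t)$ lie in $P^\perp$. As $P^\perp/P$ has dimension one, their scalar product is non-zero.

Writing locally $B=\beta^2$, we have $\scal{\gamma'(s)}{\gamma'(t)}=2\,\partial_s\beta\,\partial_t\beta$ at the zeros of $\beta$. Hence $\partial_t\beta\ne0$ at the points of $E_s$, and $E_s$ is reduced.

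By~\eqref{eq:tangency}, each $t\in E_s\setminus\{s\}$ gives a non-zero isotropic vector of $N_s$. If $\dim W\le4$ there is no such vector, so $E_s=\{s\}$ and $C$ has degree two. Therefore $W=V$, and every point of $E_s$ is mapped to a normal line at $s$. Conversely, every point of such a line is orthogonal to $\gamma(s)$. Thus $E_s$ is the union of the sets $A(\ell^\pm(s))$, which meet only at $s$.

The unordered pair of their cardinalities is a constructible function of $s$, hence is constant for general $s$. For real $s$ the two normal lines are exchanged by complex conjugation, since neither is real. So both cardinalities equal some integer $r$. Finally $\deg C=2(2r-1)$, and $r\ge2$ because $C$ is not a circle.
\end{proof}

The case $\dim W\le4$ of this argument recovers the classification of plane curves in~\cite{SZ10}. From now on $C$ is not a circle.

Let $\ell$ be a normal line at a general point, and write $A(\ell)=\{s_1,\ldots,s_r\}$. By Lemma~\ref{lem:normal}, applied at each $s_i$, we have
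\begin{equation}
\label{eq:Ai}
E_{s_i}=A(\ell)+A_i,
\end{equation}
where $A_i$ consists of the $r-1$ points other than $s_i$ on the second normal line at $s_i$. The sets $A_i$ are disjoint from $A(\ell)$. They are also pairwise disjoint, because a point of $Q$ orthogonal to two distinct points of $\ell$ lies on $\ell$.

\begin{proposition}
\label{prop:r}
The integer $r$ equals $2$ or $3$, and $X$ has genus zero. If $r=3$, there are linearly independent meromorphic functions $h_1$, $h_2=1$, $h_3$ on $X$, with divisors $A_i-A_2$, such that $h_3^2$ is a linear combination of $h_1^2$ and $h_2^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:abel} and~\eqref{eq:Ai}, the divisors $A_i$ are linearly equivalent. Let $h_i$ be a meromorphic function with divisor $A_i-A_2$, where $h_2=1$, and let $e_i\in\cc^5$ represent $\gamma(s_i)$. The functions $h_i^2$ and $\scal{e_i}{\gamma}/\scal{e_2}{\gamma}$ have the same divisor, so we may scale $h_i$ to make them equal.

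The vectors $e_i$ lie in a plane and are pairwise independent. Thus $e_i=\lambda_ie_1+\mu_ie_2$ for $3\le i\le r$, where $\lambda_i\mu_i\neq0$ and the ratios $\lambda_i/\mu_i$ are distinct. With $h=h_1$, this gives
\[
h_i^2=\lambda_ih^2+\mu_i\qquad(3\le i\le r).
\]
These $r-2$ polynomials in $h$ have simple roots and no two of them share a root, so no non-empty product of them is a square in $\cc(h)$. Hence $\cc(h,h_3,\ldots,h_r)$ has degree $2^{r-2}$ over $\cc(h)$.

On the other hand $h$ has degree $r-1$, because $A_1$ and $A_2$ are disjoint. So $2^{r-2}$ divides $r-1$, which forces $r\in\{2,3\}$. In both cases $2^{r-2}=r-1$. The function field of $X$ is therefore $\cc(h)$ or $\cc(h,\sqrt{\lambda_3h^2+\mu_3})$, and it has genus zero. When $r=3$ we have $h_3\notin\cc(h)$, which gives the linear independence.
\end{proof}

\subsection{Factorization of $B$}
\label{subsec:factor}

Since $X$ has genus zero and has real points, we identify it with $\cp^1$ with its usual real structure. Then $\gamma$ is given by five real binary forms of degree $4r-2$, which we write in an affine coordinate. As $B\le0$ at real points, we have
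\[
B(s,t)=-(s-t)^2\Phi(s,t)^2
\]
for a real form $\Phi$ of bidegree $(2r-2,2r-2)$. By Lemma~\ref{lem:normal}, $\Phi$ is square-free and is not divisible by $s-t$. Its zero set is symmetric and contains no fiber. Since the coefficients of $\gamma$ span $\cc^5$, the coefficient matrix of $B$ has rank $5$.

\begin{lemma}
\label{lem:split}
The two normal lines can be labeled so that $\ell^+$ and $\ell^-$ are complex conjugate rational functions of $s$. Up to sign $\Phi=\Phi_+\Phi_-$, where $\Phi_+$ and $\Phi_-$ are complex conjugate forms of bidegree $(r-1,r-1)$. For general $s$, the zeros of $\Phi_\pm(s,\cdot)$ are the points of $A(\ell^\pm(s))\setminus\{s\}$.
\end{lemma}

\begin{proof}
Over the field $\cc(s)$, the space $\cc(s)^5$ is the orthogonal sum of a hyperbolic plane containing $\gamma$, of the line spanned by $\gamma'$, and of a plane isomorphic to $N_s$. Up to squares, the discriminant of $N_s$ is therefore
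\[
\scal{\gamma'(s)}{\gamma'(s)}=\partial_s\partial_tB(s,s)=2\Phi(s,s)^2,
\]
which is itself a square. So both isotropic directions of $N_s$ are defined over $\cc(s)$. Conjugation exchanges them for real $s$, hence exchanges the two rational functions.

The conditions $\gamma(t)\in\ell^+(s)$ and $\gamma(t)\in\ell^-(s)$ divide the components of $\{\Phi=0\}$ into two conjugate groups. This gives the factorization. The two factors have the same bidegree because they are conjugate.
\end{proof}

To identify $C$ we will use the following observation.

\begin{lemma}
\label{lem:gram}
Suppose that, in some coordinate on $X$ in which the real points are the $e^{i\theta}$, the divisor of $B$ is that of the right-hand side of~\eqref{eq:BT} (resp.~\eqref{eq:BD}). Then $C$ is M\"obius equivalent to $\calT$ (resp. $\calD$).
\end{lemma}

\begin{proof}
In this coordinate $\gamma$ is a real trigonometric polynomial of degree $3$ (resp. $5$). Let $\tilde\gamma$ be $\gamma_T$ (resp. $\gamma_D$). The functions $\scal{\gamma(\theta)}{\gamma(\phi)}$ and $\scal{\tilde\gamma(\theta)}{\tilde\gamma(\phi)}$ have the same divisor and are both non-positive, so they are equal after rescaling $\gamma$. Two families of vectors which span $V$ and have the same scalar products differ by an orthogonal transformation of $V$.
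\end{proof}

\subsection{Even curves of degree six}
\label{subsec:six}

\begin{proposition}
\label{prop:six}
If $r=2$, then $C$ is M\"obius equivalent to $\calT$.
\end{proposition}

\begin{proof}
The curves $\Phi_\pm=0$ are the graphs of two distinct conjugate homographies $g$ and $\bar g$, different from the identity. Their union is symmetric, so either both are involutions or $\bar g=g^{-1}$. The rank of $B$ does not depend on the coordinate, and we compute it in a convenient complex coordinate on $X$.

\emph{Two involutions.} Both $g$ and $\bar g$ conjugate $g\bar g$ to its inverse, so they permute its fixed points. Suppose first that $g\bar g$ has a single fixed point, and send it to $\infty$. Then $\Phi$ is proportional to $(s+t-c_1)(s+t-c_2)$. The polynomial $B$ has total degree six, and its leading part is proportional to
\[
(s-t)^2(s+t)^4=s^6+2s^5t-s^4t^2-4s^3t^3-s^2t^4+2st^5+t^6.
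\]
The coefficient matrix of $B$ is thus triangular with respect to its antidiagonal, and has rank $7$.

Suppose now that $g\bar g$ has two fixed points, and send them to $0$ and $\infty$. If $g$ fixed both, so would $\bar g$, and the two involutions would coincide. So both exchange $0$ and $\infty$. After rescaling the coordinate, $B$ is proportional to $(s-t)^2(s^2t^2-\kappa st+1)^2$ for some $\kappa\in\cc$. Its coefficient matrix splits into two blocks, indexed by the even and by the odd exponents:
\[
\begin{pmatrix}
0&1&0&0\\
1&4\kappa&\kappa^2+2&0\\
0&\kappa^2+2&4\kappa&1\\
0&0&1&0
\end{pmatrix}
\qquad\text{and}\qquad
-2\begin{pmatrix}
1&\kappa&0\\
\kappa&\kappa^2+2&\kappa\\
0&\kappa&1
\end{pmatrix}.
\]
The first is invertible and the second has rank at least two. Hence two involutions never give rank $5$.

\emph{Inverse homographies.} If $g(s)=s+c$, then $B$ is proportional to $(s-t)^2((s-t)^2-c^2)^2$. Its leading part is $(s-t)^6$, so the rank is $7$ as above.

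Therefore we may assume that $g(s)=qs$. Then $B$ is proportional to $(s-t)^2(s^2-\kappa st+t^2)^2$, with $\kappa=q+q^{-1}$. Its matrix is antidiagonal, with palindromic entries beginning with
\[
1,\qquad -2(\kappa+1),\qquad(\kappa+1)(\kappa+3),\qquad-2(\kappa^2+2\kappa+2),
\]
the last of these being the central one. The rank is $3$ for $\kappa=-1$, it is $5$ for $\kappa=-3$, and it is at least $6$ otherwise. So $\kappa=-3$, and $q$ is real.

The complex conjugation $\tau$ of $X$ satisfies $\tau g\tau=g^{-1}$, so it permutes $0$ and $\infty$. If it fixed them, it would commute with $g$ because $q$ is real, and we would get $\bar g=g$. Hence $\tau(s)=\lambda/\bar s$, with $\lambda>0$ since $\tau$ has fixed points. Rescaling the coordinate gives $\lambda=1$. For $s=e^{i\theta}$ and $t=e^{i\phi}$ we have $s^2+3st+t^2=st\,(3+2\cos(\theta-\phi))$, and Lemma~\ref{lem:gram} applies.
\end{proof}

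\subsection{Even curves of degree ten}
\label{subsec:ten}

Here $\Phi_+$ and $\Phi_-$ are biquadratic. Curves of bidegree $(2,2)$ are, in an affine chart, quartics with two double points at infinity, like those of~\cite{GR18}. The trace identity used below is a form of the classical closure condition for Poncelet triangles.

\begin{proposition}
\label{prop:ten}
If $r=3$, then $C$ is M\"obius equivalent to $\calD$.
\end{proposition}

\begin{proof}
The conjugate maps $\ell^+$ and $\ell^-$ have the same degree $d$ onto their images in the variety of lines of $Q$. If these images were equal, a general line $\ell$ in them would be normal at exactly $2d$ points. These are the points of $A(\ell)$, so we would get $2d=3$. The images are thus distinct, and for general $s$ the set $A(\ell^+(s))$ is the fiber of $\ell^+$ through $s$. It follows that the zero set of $\Phi_+$ is symmetric. Since $\Phi_+$ is square-free and does not vanish on the diagonal, it is a symmetric form.

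Equip $\cc^3$ with the form $(x,y)=x_1y_1+x_2y_2-x_3y_3$, and identify $X$ with the conic $(x,x)=0$ by a real quadratic parametrization $v$. There is a unique self-adjoint operator $H$ such that
\[
\Phi_+(s,t)=(Hv(s),v(t)),\qquad\Phi_-(s,t)=(\bar Hv(s),v(t)).
\]
Let $\{s_1,s_2,s_3\}$ be a general fiber of $\ell^+$. The vectors $v_i=v(s_i)$ are isotropic and form a basis of $\cc^3$. They satisfy $(Hv_i,v_j)=0$ for $i\neq j$.

The divisor $A_i$ of~\eqref{eq:Ai} is cut out on the conic by the linear form $y_i=(\bar Hv_i,\cdot)$, so $h_i$ is proportional to $y_i/y_2$. By Proposition~\ref{prop:r}, the $y_i$ are coordinates on $\cc^3$ in which the conic has a diagonal equation. This means that the vectors $\bar Hv_i$ form an orthogonal basis. In particular $H$ is invertible, and
\[
(\bar H^2v_i,v_j)=0\qquad(i\neq j).
\]
As the fiber varies, we find that $(\bar H^2v(s),v(t))$ vanishes on the reduced curve $\Phi_+=0$. The two forms have the same bidegree, so $\bar H^2=cH$ for some $c\neq0$.

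Conjugating gives $H^2=\bar c\bar H$, whence $H^4=\bar c^2cH$ and $H^3$ is scalar. We rescale $H$ so that $H^3=1$; this only multiplies $\Phi$ by a constant. Cubing $\bar H^2=cH$ then gives $c^3=1$, so that $\bar H=cH^2$. Squaring the latter gives $c^2=c$. Thus $c=1$ and $\bar H=H^{-1}$.

The relations $(Hv_i,v_j)=0$ show that
\[
H^{-1}=\sum_i\frac{(v_i,\cdot)}{(Hv_i,v_i)}\,v_i,
\qquad\text{hence}\qquad
\operatorname{tr}H^{-1}=\sum_i\frac{(v_i,v_i)}{(Hv_i,v_i)}=0.
\]
The eigenvalues of $H$ are cube roots of unity, so they are the three distinct cube roots $\omega_1,\omega_2,\omega_3$. The eigenlines are orthogonal because $H$ is self-adjoint. They are real because $He=\omega_je$ and $\bar H=H^{-1}$ imply $H\bar e=\omega_j\bar e$.

After a real orthogonal change of coordinates, $H$ is therefore diagonal. Parametrize the real points of the conic by $(\cos\theta,\sin\theta,1)$. In the notation of Section~\ref{sec:examples}, the form $\Phi$ is proportional to
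\[
\Bigl(\sum_j\omega_jp_j\Bigr)\Bigl(\sum_j\bar\omega_jp_j\Bigr)=\sum_jp_j^2-\sum_{j<l}p_jp_l=\Psi,
\]
and Lemma~\ref{lem:gram} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Propositions~\ref{prop:r}, \ref{prop:six} and~\ref{prop:ten}, an even curve which is not a circle is M\"obius equivalent to $\calT$ or $\calD$.

Conversely, circles are even since $B$ is then proportional to $(s-t)^2$. The curves $\calT$ and $\calD$ are even by Propositions~\ref{prop:examples} and~\ref{prop:even}. They span $\cp^4$, so each has degree $6$ or $10$. The right-hand sides of~\eqref{eq:BT} and~\eqref{eq:BD} have bidegrees $(6,6)$ and $(10,10)$ in $(e^{i\theta},e^{i\phi})$, and vanish on no fiber. Hence $\gamma_T$ and $\gamma_D$ have no base points, and the degrees of their images divide $6$ and $10$ respectively. This gives $\deg\calT=6$ and $\deg\calD=10$.
\end{proof}

\section{Infinite rational distance sets}
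\label{sec:sets}

Subsection~\ref{subsec:off} locates the points of $S$ which are not on $C$. Subsection~\ref{subsec:lang} is the only place where the Bombieri--Lang conjecture is used.

\subsection{Points outside the curve}
\label{subsec:off}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:even} and Theorem~\ref{thm:even}, $C$ is M\"obius equivalent to a circle, to $\calT$ or to $\calD$. Let $F$ be the finite set of Lemma~\ref{lem:faltings}.

\emph{Trefoil and decic.} Enlarge $F$ so that every point outside $F$ is regular and satisfies the conclusion of Lemma~\ref{lem:normal}. Let $a\in S\setminus C$, and suppose that $Z(a)$ contains a point $t\notin F$. Its multiplicity is even, so $\hat a$ is orthogonal to $\gamma(t)$ and $\gamma'(t)$. Thus $a$ lies on a normal line $\ell$ at $t$.

By~\eqref{eq:tangency}, for each of the $r$ points $t'\in A(\ell)$, both $\gamma(t')$ and $\gamma'(t')$ are orthogonal to $\ell$. So these points have multiplicity at least two in $Z(a)$. Since $a$ is real, the same holds for the $r$ points of $A(\bar\ell)$. The lines $\ell$ and $\bar\ell$ are distinct and meet only at $a\notin C$, so these $2r$ points are distinct. This gives $\deg Z(a)\ge4r$, whereas $\deg C=4r-2$.

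Therefore $Z(a)$ is supported in $F$. There are finitely many effective divisors of degree $4r-2$ with this property. Each comes from at most one point $a$, because $C$ spans $\cp^4$. Hence $S\setminus C$ is finite.

\emph{Circle.} Now $W$ has dimension three and $W^\perp$ is a Euclidean plane. For $a\in S\setminus C$, the divisor $Z(a)$ has degree two and no real point. It consists of two distinct conjugate points, which must lie in $F$. This divisor determines the orthogonal projection of $\hat a$ to $W$ up to a scalar. So these projections have finitely many directions, and they are timelike. Consequently $S\setminus C$ lies on finitely many of the disjoint circles
\[
C_e=\{[e+z]:\ z\in W^\perp,\ \scal{z}{z}=1\},
\]
where $e\in W$ satisfies $\scal{e}{e}=-1$ and is taken up to sign. Each pair $(C,C_e)$ is axial, as one sees in an orthonormal basis of $V$ adapted to $e$ and $W$.

Suppose that $C_e$ contains infinitely many points of $S$. By the same argument applied to $C_e$, the points of $S\setminus C_e$ project to finitely many directions in $\R e\oplus W^\perp$. For $e'\neq\pm e$, the point $e'+z$ of $C_{e'}$ projects to $-\scal{e}{e'}e+z$. Since $\scal{e}{e'}\neq0$, these vectors are pairwise non-proportional. Hence $C_{e'}$ contains only finitely many points of $S$.
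\end{proof}

\subsection{Surfaces and the whole space}
\label{subsec:lang}

As in the planar arguments of~\cite{S18,T14}, we adjoin square roots of squared distances to obtain a variety of general type.

\begin{proof}[Proof of Corollary~\ref{cor:lang}]
By Theorem~\ref{thm:main}, it suffices to show that the Zariski closure of $S$ in $Q$ has no irreducible component $Y$ of dimension two or three. Suppose that it has one. Then $S\cap Y$ is Zariski dense in $Y$, so a general tuple $(a_1,\ldots,a_N)\in Y^N$ can be chosen with entries in $S$. Take $N$ even, and let $Y_N$ be the double cover of $Y$ defined by
\[
y^2=f_{a_1}\cdots f_{a_N}.
\]
It is defined over $k$, and its $k$-points project onto a Zariski dense subset of $Y$. We will see that its branch divisor is non-empty, so that it is geometrically irreducible, and that it is of general type for large $N$. This contradicts the conjecture.

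\emph{Dimension three.} Here $Y=Q$, and the branch divisor is the union of the $N$ quadratic cones $Q\cap\hat a_i^\perp$. The complex orthogonal group acts transitively on $Q$ and permutes such cones. By Kleiman's theorem on the transversality of general translates~\cite{K74}, each vertex lies on a single cone, and the union has normal crossings away from the vertices. The singularities of the normal double cover have local equations $y^2=x_1x_2$, $y^2=x_1x_2x_3$ or $y^2=x_1^2+x_2^2+x_3^2$, which are canonical. Its canonical bundle is the pullback of $\mathcal O_Q(N/2-3)$, which is ample for $N\ge8$.

\emph{Dimension two.} Let $\tilde Y$ be a resolution of $Y$. For general $a\in Y$, consider the divisor cut out on $\tilde Y$ by $\hat a^\perp$, and let $\Delta_a$ be the reduced sum of its components of odd multiplicity. Over a dense open subset of $Y$, the curves $\Delta_a$ form an algebraic family with constant numerical class $\Delta$ and constant singularity types. The span of $Y$ is non-degenerate, so no point of $Y$ is orthogonal to all of $Y$. Hence a general $\Delta_a$ avoids any given finite set.

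It follows that, for general $(a_1,\ldots,a_N)$, the curves $\Delta_{a_i}$ have no common component, no three of them meet, and a singular point of one of them lies on no other. Their union is the branch curve of $Y_N$ over $\tilde Y$.

At a smooth real point $a$ of $Y$, the restriction of $f_a$ has a non-degenerate critical point. So a general $\Delta_a$ has an ordinary node at $a$. For $b$ close to $a$, the two branches of $\Delta_b$ at $b$ are close to those of $\Delta_a$ at $a$, and each of them meets the transversal branch of $\Delta_a$. Thus $\Delta^2=\Delta_a\cdot\Delta_b>0$.

The canonical resolution $\tilde Y_N$ of the double cover satisfies~\cite[section V.22]{BHPV04}
\[
K_{\tilde Y_N}^2=2\Bigl(K_{\tilde Y}+\frac N2\Delta\Bigr)^2-2\sum_j\bigl(\lfloor m_j/2\rfloor-1\bigr)^2,
\]
where the $m_j$ are the multiplicities of the successive branch curves at the points which are blown up. At a point where exactly two smooth branches meet, all the $m_j$ equal $2$ and contribute nothing. The singular points of the individual curves $\Delta_{a_i}$ contribute $O(N)$ in total. Hence $K_{\tilde Y_N}^2=N^2\Delta^2/2+O(N)$, which exceeds $9$ for large $N$. A smooth projective surface which is not of general type has $K^2\le9$, so $\tilde Y_N$ is of general type.
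\end{proof}

\end{document}
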